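\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The location and density of internal zeros\\ in pattern frequency sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_{n,q}(c)$ count the $n$-permutations with exactly $c$ copies of $q=1(l+1)l\ldots2$. B\'ona, Sagan and Vatter proved that $(S_{n,q}(c))_{c\ge0}$ has internal zeros for infinitely many $n$. We show that this holds for a positive proportion of all $n$, for every $l\ge2$. For large $l$ the proportion of exceptions is at most $\exp(-\frac13l^2\log^2l)$. For $q=132$ we determine all internal zeros for all $n$, in terms of Pell equations. For every $l$, the internal zeros stay within a bounded distance of the last nonzero term, and the best bound is $l^{l^2/2}e^{O(l^2)}$.
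\end{abstract}

\section{Introduction}

A \emph{copy} of a pattern $q$ in a permutation $p$ is a subsequence of $p$ that is order isomorphic to $q$. Write $S_{n,q}(c)$ for the number of $p\in S_n$ with exactly $c$ copies of $q$, and $M_{n,q}$ for the largest $c$ with $S_{n,q}(c)\neq0$. Some permutation avoids $q$, so the \emph{internal zeros} of the \emph{frequency sequence} $(S_{n,q}(c))_{c\ge0}$ are the $c<M_{n,q}$ with $S_{n,q}(c)=0$. For example, $216543$ has $12$ copies of $132$, while no $6$-permutation has $11$. We call $n$ \emph{IZ} if its sequence has an internal zero, and \emph{NIZ} otherwise.

B\'ona, Sagan and Vatter \cite{bsv} introduced these notions and studied the patterns $q=1(l+1)l\ldots2$ with $l\ge2$, building on work of Stromquist \cite{str} and Price \cite{price} on packing layered patterns. They proved that infinitely many $n$ are IZ. For $q=132$ they also proved that infinitely many $n$ are NIZ, and that only $M_{n,q}-1$ and $M_{n,q}-2$ can be internal zeros. For $l\ge3$ they conjectured that every $n\ge l+1$ is IZ. Since $M_{l+1,q}=1$, this should read $n\ge l+2$. We know of no later progress on these questions.

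In this paper we show that the IZ integers have positive lower density for every $l\ge2$. For $132$ we find every internal zero of every frequency sequence (Theorem~\ref{t132}). It follows that the IZ and the NIZ integers both have positive lower density, and that neither set has a density. For $l\ge3$ our main result is Theorem~\ref{main}. When $l$ is large it says that, for every $N$, at most
$$N\exp\bigl(-\tfrac13l^2\log^2l\bigr)$$
of the integers in $[l+2,N]$ violate the conjecture. We also prove that for every $l$ all internal zeros lie within a distance $C_l$ of $M_{n,q}$, independent of $n$. The least such constant satisfies $\log C_l=\frac12l^2\log l+O(l^2)$ (Theorems~\ref{window} and~\ref{sharp}).

We do not prove the full conjecture. At the end of the paper we explain why any proof of it must control the solutions of a certain Diophantine equation.

\section{Layered permutations and the optimal recursion}

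Throughout, $q=1(l+1)l\ldots2$ with $l\ge2$, and $c(p)$ is the number of copies of $q$ in $p$. Put $M_n=M_{n,q}$, $M_0=0$ and $\Delta_i=M_{i+1}-M_i$. Let $\delta_m$ be the decreasing $m$-permutation and let $\oplus$ denote direct sum. For $p\in S_i$ we have $c(p\oplus\delta_m)=c(p)+i\binom ml$. For $0\le i<n$ put
$$c_{n,i}=M_i+i\binom{n-i}{l},\qquad e_{n,i}=M_n-c_{n,i}.$$
Stromquist's theorem gives $M_n=\max_ic_{n,i}$; see \cite[Section 3]{bsv}. For $n>l$ let $k_n$ be the largest maximizing $i$, and for $n\le l$ let $k_n=0$. We use the following results, numbered as in the arXiv version of \cite{bsv}.

\begin{theorem}[\cite{bsv}]\label{known}
Let $n\ge l+1$.
\begin{enumerate}
\item[(a)] \textup{(Theorem 4.1)} $k_{l+1}=1$ and $k_n\le k_{n+1}\le k_n+1$.
\item[(b)] \textup{(Lemma 5.1)} $(n-l)/(l+1)\le k_n<n/l$.
\item[(c)] \textup{(Lemma 5.4)} $0\le\Delta_{i+1}-\Delta_i\le\binom i{l-1}$ for all $i$.
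\item[(d)] \textup{(Theorem 6.3)} As $i$ grows, $c_{n,i}$ weakly increases until $i=k_n$, then weakly decreases, and then weakly increases.
\item[(e)] \textup{(Theorem 7.11)} There are infinitely many IZ integers.
\item[(f)] \textup{(Theorem 4.3 and the computation preceding it)} For $l=2$ there is at most one internal zero, and it is $M_n-1$ or $M_n-2$. The IZ integers up to $12$ are $6,8,9$.
\end{enumerate}
\end{theorem}

We view $n$ as a \emph{child} of $k_n$. The children of $a\ge1$ form the interval $(T(a-1),T(a)]$, where $T(a)$ is the largest $n$ with $k_n=a$. Write $k^j$ for the $j$th iterate of $n\mapsto k_n$. The integers $n$ with $k^j(n)=a$ form an interval, called \emph{generation $j$} of $a$. For $j\ge1$ they are \emph{descendants} of $a$. If $a=k_i$, then
\begin{equation}\label{delta}
\Delta_i=a\binom{i-a}{l-1}\ \text{ if } i\ne T(a),\qquad
\Delta_i=\Delta_a+\binom{i-a}{l}\ \text{ if } i=T(a).
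\end{equation}

The \emph{deficiency} of $p\in S_n$ is $M_n-c(p)$. Let $G_n$ be the set of deficiencies, and let $Z_n=\{0,\ldots,M_n\}\setminus G_n$. Thus $n$ is IZ exactly when $Z_n\ne\emptyset$. Appending a layer shows that $G_n\supseteq e_{n,i}+G_i$, and in particular $G_n\supseteq G_{k_n}$.

With $m=n-1-i$, define
\begin{equation}\label{f}
f(n,i)=c_{n,i+1}-c_{n,i}=\Delta_i+\binom ml-i\binom m{l-1}.
\end{equation}
Then $f(n,k_n)<0\le f(n,k_n-1)$ for $n>l$, and
\begin{equation}\label{sigma}
\sigma_i:=f(n,i)-f(n,i+1)=2\binom{m-1}{l-1}-i\binom{m-1}{l-2}-(\Delta_{i+1}-\Delta_i).
\end{equation}
Note that $e_{n,n-1}=\Delta_{n-1}$. So if $k=k_n\ge2$, Theorem~\ref{known}(d) gives
\begin{equation}\label{far}
e_{n,k-1}+e_{n,k+1}=\sigma_{k-1},\qquad
e_{n,i}\ge\min\{\sigma_{k-2},\sigma_k,\Delta_{n-1}\}\ \text{ for } |i-k|\ge2.
\end{equation}

Finally, let $\kappa$ be the positive root of $l(\kappa+\cdots+\kappa^l)=1$ and put $\theta=1/\kappa$. This is the constant that governs the packing density of $q$ in \cite{price}. We have $l<\theta<l+1$ and $(l+1)\kappa-1=l\kappa^{l+1}$.

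\section{Realizing all but boundedly many values}

We first confine the internal zeros. The second half of the proof adapts the construction used for $132$ in \cite[Theorem 4.2]{bsv}.

\begin{theorem}\label{window}
Let $K=(10^4l)^{l/2}$. If $k_n\ge K$, then $Z_n\subseteq Z_{k_n}$. Consequently $\bigcup_nZ_n$ has a largest element $C_l$, and $C_l\le(3K)^{l+1}$.
\end{theorem}

\begin{proof}
Put $k=k_n$ and $m=n-k\le2lk$. Let $r$ be the largest integer with $2^rl\le k/8$, and put $b_j=\binom{2^jl}{l}$. Then $b_0=1$ and $b_{j+1}/b_j\le\binom{2l}l\le4^l$. So every integer $c$ in $[0,kb_r/2]$ can be written as $\sum_{j\le r}a_jb_j$, with $0\le a_r\le k/2$ and $0\le a_j<4^l$ for $j<r$.

The permutation $(12\ldots a_j)\oplus\delta_{2^jl}$ has $a_jb_j$ copies of $q$. Since $q$ begins with its minimum, the number of copies is additive under skew sums. The skew sum of these blocks therefore has $c$ copies. Its length is at most $k/2+k/4+4^l\log_2k\le k$, and we pad it to length $k$ with singleton blocks. Moreover
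$$\frac{b_r}2\ge\frac12\Bigl(\frac k{16l}\Bigr)^l\ge(2k)^{l-2}e^l\ge\binom{m-2}{l-2}.$$
Hence every $c\le k\binom{m-2}{l-2}$ is attained in $S_k$.

Now turn $12\ldots m$ into $\delta_m$ by moving $2$, then $3$, and so on to the front, one adjacent transposition at a time. Each intermediate permutation $p''$ avoids $132$, and hence $q$. The number $w(p'')$ of its decreasing subsequences of length $l$ goes from $0$ to $\binom ml$ in steps of at most $\binom{m-2}{l-2}$. For $p'\in S_k$ we have $c(p'\oplus p'')=c(p')+kw(p'')$. So every $c\le k\binom ml=M_n-M_k$ is attained in $S_n$. Together with $G_n\supseteq G_k$, this gives $Z_n\subseteq Z_k$.

If $k_n<K$, then $n<(l+1)(K+1)$ and $M_n\le\binom n{l+1}\le(3K)^{l+1}$. The last assertion follows by induction.
\end{proof}

\section{Posets and almost optimal permutations}

To find zeros we must understand the permutations of small deficiency. Order the entries of $p$ by putting $x$ \emph{below} $y$ if $x$ is smaller than $y$ and to its left. A copy of $q$ is then an element below an antichain of size $l$. As in \cite{bsv}, $p$ is \emph{LOT} (layered on top) if $p=p'\oplus\delta_m$ with $m\ge1$ and $p'$ possibly empty. Equivalently, all maximal elements have the same set below them. The next lemma is a quantitative form of Stromquist's symmetrization \cite{str}; compare \cite[Section 7]{bsv}, which treats deficiencies $0$ and $1$.

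\begin{lemma}\label{lot}
If $p\in S_n$ is not LOT, then for some $k\ge0$ and $m=n-k\ge2$ its deficiency is at least $e_{n,k}$ and also at least
\begin{equation}\label{loss}
\min\Bigl\{k\binom{m-2}{l-2},\ \frac{l-1}l\binom{m-1}{l-1}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Call two maximal elements \emph{twins} if they have the same set below them. We may assume that $c(p)$ is as large as possible for a non-LOT permutation and, subject to this, that $p$ has a twin class $S$ of the largest possible size. Take $y\in S$ and a maximal element $x\notin S$. Form $p^{x\to y}$ by deleting $x$ and inflating $y$ to a decreasing pair.

A copy containing both $x$ and $y$ has them in its antichain, so it survives in both $p^{x\to y}$ and $p^{y\to x}$. Hence $c(p^{x\to y})+c(p^{y\to x})\ge2c(p)$. If $c(p^{x\to y})\ge c(p)$, then $p^{x\to y}$ is LOT, because it has a larger twin class. Otherwise $c(p^{y\to x})>c(p)$, so $p^{y\to x}$ is LOT. Exchanging the names $x$ and $y$ if necessary, we have $p^{x\to y}=B\oplus\delta_m$ with $m\ge2$ and $c(p^{x\to y})\ge c(p)$. With $k=|B|$ this proves the first bound.

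Deleting $x$ from $p$ leaves $B\oplus\delta_{m-1}$. Suppose first that $x$ is above some element of $\delta_{m-1}$. Then $x$ is above all of $B$, and it lies in at most $k\binom{m-2}{l-1}$ copies. Thus $c(p)\le c(p^{x\to y})-k\binom{m-2}{l-2}$.

Otherwise $x$ is above only $d$ elements, all in $B$, and $d<k$ since $p$ is not LOT. Let $\phi$ count the copies in $B\cup\{x\}$ that use $x$. Then
$$c(p)=c(B)+k\binom{m-1}l+d\binom{m-1}{l-1}+\phi.$$
Form $p^*$ by deleting $\delta_{m-1}$ and inflating $x$ to $\delta_m$. Then $c(p^*)\ge c(B)+d\binom ml+m\phi$, so
$$M_n-c(p)\ge\frac1mc(p^*)+\frac{m-1}mc(p^{x\to y})-c(p)\ge(k-d)\frac{l-1}l\binom{m-1}{l-1},$$
as required.
\end{proof}

\begin{corollary}\label{reduce}
If \eqref{loss} exceeds $h$ for every $k\le n-2$ with $e_{n,k}\le h$, then
\begin{equation}\label{rec}
G_n\cap[0,h]=\bigcup_{i:\ e_{n,i}\le h}(e_{n,i}+G_i)\cap[0,h].
\end{equation}
\end{corollary}

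\section{The case $q=132$}

In this section $l=2$, so $\theta=1+\sqrt3$ and $\kappa=(\sqrt3-1)/2$. Put
$$Q(n)=\begin{cases}3n^2-2n+1&\text{if $n$ is even,}\\ 3n^2+8n+6&\text{if $n$ is odd.}\end{cases}$$
For $h=0,1,2$ let $X_h$ be the set of $n$ for which $Q(n)+8h$ or $Q(n)-8h$ is a square.

\begin{theorem}\label{t132}
Let $q=132$ and consider the sequence $n,k^1(n),k^2(n),\ldots$\,.
\begin{enumerate}
\item[(i)] If it contains $6$ and no earlier term is in $X_1$, then the only internal zero is $M_n-1$.
\item[(ii)] If it contains $8$ or $9$ and no earlier term is in $X_1\cup X_2$, then the only internal zero is $M_n-2$.
\item[(iii)] In all other cases there is no internal zero.
\end{enumerate}
\end{theorem}

The sets $X_h$ are easy to list. Put $x=3n-1$ for even $n$ and $x=3n+4$ for odd $n$. Then $Q(n)-8F=Y^2$ becomes the Pell equation $x^2-3Y^2=24F-2$. By unique factorization in $\mathbb Z[\sqrt3]$, its positive solutions arise by iterating $(x,Y)\mapsto(2x+3Y,x+2Y)$, starting from $(1,1)$ if $F=0$ and from
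\begin{equation}\label{pell}
(5,1),(7,3),(1,3),(7,5)\ \text{ if }|F|=1,\qquad(7,1),(11,5),(5,5)\ \text{ if }|F|=2.
\end{equation}
For example, the IZ integers up to $327$ are
$$6,\ 8,\ 9,\ 17,\ 18,\ 22\text{--}26,\ 46\text{--}51,\ 60\text{--}73,\ 126\text{--}141,\ 164\text{--}201,\quad\text{omitting }136,169,199.$$

The proof needs sharp control of $T$. Put $\lambda=\kappa(1-\kappa)=\sqrt3-\frac32$ and
$$\eta_a=\frac{\Delta_a}{a+1}-\lambda(a+1)+\frac12,\qquad u_a=T(a)+1-\theta(a+1),\qquad z_a=(a+1)(\eta_a-u_a).$$
In this notation \eqref{f} reads
\begin{equation}\label{fy}
f(n,i)=(i+1)(2\kappa y+\eta_i)+\frac{y^2}2-\frac18,\qquad y=n+\frac12-\theta(i+1).
\end{equation}
The recursion for $M_n$ gives the following values.
$$\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccccccccccc}
a&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\\hline
\Delta_a&1&2&3&6&8&11&15&18&23&28&32&39&45&51&60&66\\
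T(a)&7&10&13&15&18&21&23&26&29&32&35&37&40&43&45&48\\
z_a&1&0&-2&3&1&-1&6&3&1&-2&-7&4&0&-5&9&3
\end{array}$$

\begin{lemma}\label{eta}
For all $i\ge2$ we have $|\eta_i|\le1/7$ and $|u_i|\le3/4$.
\end{lemma}

\begin{proof}
Suppose $|\eta_i|\le1/7$. Then the quadratic in \eqref{fy} is negative at $y=-\frac14$ and positive at $y=\frac14$, so its larger root lies between them. As $f(T(i),i)<0\le f(T(i)+1,i)$, that root also lies in $(u_i-\frac12,u_i+\frac12]$. So the first bound implies the second.

The table gives the first bound for $i\le13$. Let $i\ge14$ and use induction. Put $a=k_i\ge5$, $A=a+1$ and $I=i+1$. If $i\ne T(a)$, then $\theta a+\frac14\le I\le\theta A-\frac14$, so
\begin{equation}\label{s}
s:=a+\tfrac12-\kappa(i+1)\quad\text{satisfies}\quad|s|<0.41.
\end{equation}
By \eqref{delta}, $\eta_i=(1-2\kappa)s+(\frac14-s^2)/I$, and so $|\eta_i|<0.13$.

If $i=T(a)$, then $I=\theta A+u\ge16$, where $u=u_a$. Now \eqref{delta} gives
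$$\eta_i=\lambda(2\kappa u+\eta_a)+\Bigl(\frac AI-\lambda\Bigr)\eta_a+\frac{\kappa^2(\lambda+\frac12)u^2}{I}.$$
From $f(i,a)<0\le f(i+1,a)$ and \eqref{fy} we get $|2\kappa u+\eta_a|\le\kappa+(|u|+u^2)/(2A)<0.476$. So the three terms have absolute values at most $0.111$, $0.022$ and $0.004$, and these add up to less than $1/7$.
\end{proof}

If $i\ge5$ and $k_n\in\{i,i+1\}$, the lemma gives $y>-3$ in \eqref{fy}. The quadratic is increasing on that range, a fact we use without further comment.

\begin{lemma}\label{last}
Let $a\ge3$ and $i=T(a)$. Then $T(i)=2i+2a+3$, and $|f(n,i)|\ge3$ whenever $k_n\in\{i,i+1\}$.
\end{lemma}

\begin{proof}
Substituting \eqref{delta} into \eqref{f} gives
$$f(2i+2a+3,i)=z_a-(a+1),\qquad f(2i+2a+4,i)=z_a+(a+1).$$
So it suffices to show that $a+1-|z_a|>2$. For $a\le17$ this is read from the table. For $a\ge18$, Lemma~\ref{eta} gives $a+1-|z_a|\ge\frac3{28}(a+1)>2$.
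\end{proof}

Let $\mathcal T$ be the set of descendants of $6$, $8$ and $9$. By the table and Lemma~\ref{last}, its elements below $328$ are $16$--$18$, $22$--$26$, $44$--$51$, $60$--$73$, $120$--$141$ and $164$--$201$.

\begin{lemma}\label{ties}
Let $n\in\mathcal T$ and $h\in\{0,1,2\}$. Then $|f(n,i)|=h$ for some $i\in\{k_n-1,k_n\}$ if and only if $n\in X_h$. In that case $i$ and $i+1$ are children of the same $a$. If moreover $h=0$ and $n\ne24$, then $n\ge328$ and both $|f(i,a-1)|$ and $|f(i,a)|$ exceed $2$.
\end{lemma}

\begin{proof}
For integers $a,i$ define $d$ by $n=2i+2a+d+1$, and define $s$ as in \eqref{s}. Then $y=2s+d-\frac32$ in \eqref{fy}. If $d\in\{1,2\}$ and $m=n-1-i$, expansion gives
\begin{equation}\label{Q}
8\Bigl(a(i-a)+\binom m2-im\Bigr)=Q(n)-(2n-2a+2d-3)^2.
\end{equation}

Suppose that $|f(n,i)|=h$, and let $a=k_i$. Here $i\ge5$. By Lemma~\ref{last} and $f(22,7)=4$, we have $i\ne T(a)$. So $\Delta_i=a(i-a)$ and $|s|<0.41$; for $i=5,6$ the last bound is checked directly. If $d\notin\{1,2\}$, then $|y|>0.68$, and \eqref{fy} gives $|f(n,i)|>2$. Hence $d\in\{1,2\}$, and \eqref{Q} shows that $n\in X_h$.

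Conversely, let $Q(n)-8F=Y^2$ with $|F|=h$ and $Y>0$. Note that $Y$ is odd. Take $d=1$ for even $n$ and $d=2$ for odd $n$. Define $a$ by $Y=2n-2a+2d-3$ and $i$ by $n=2i+2a+d+1$. By \eqref{Q} it suffices to show that $k_i=k_{i+1}=a$ and $n\in\{T(i),T(i)+1\}$.

If $n<328$, then the Pell solutions give $n=16,24,46,136,169,199$, with $h=0$ only for $n=24$. The corresponding pairs $(a,i)$ are $(2,5)$, $(3,8)$, $(6,16)$, $(18,49)$, $(22,61)$, $(26,72)$, and each is checked directly.

Let $n\ge328$. The Pell equation gives $Y=x/\sqrt3+\varepsilon$ with $|\varepsilon|<0.015$, and substitution gives
$$s=\pm\frac{3-\sqrt3}6-\frac{1+\kappa}2\varepsilon,$$
with the plus sign for $d=1$. Thus $|s|<0.222$ and $|y|<0.1$. The first inequality says that $\theta a+\frac34<i+1<\theta(a+1)-\frac34$, so $k_i=k_{i+1}=a$ by Lemma~\ref{eta}. The second gives $n-T(i)=y+\frac12-u_i\in\{0,1\}$.

Finally, let $h=0$ and $n\ge328$. Then $|\varepsilon|<0.001$ and $a\ge44$. The values of $y$ for the pairs $(i,a-1)$ and $(i,a)$ are $-\theta s+\frac{\theta-1}2>0.28$ and $-\theta s-\frac{\theta+1}2<-1$. The last claim now follows from \eqref{fy}.
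\end{proof}

\begin{proof}[Proof of Theorem~\ref{t132}]
For $n\ge13$ we have $k_n\ge4$ and $M_{k_n}>2$. So $Z_n\subseteq Z_{k_n}$ by Theorem~\ref{known}(f), and the IZ integers lie in $\{6,8,9\}\cup\mathcal T$. Since $e_{6,1}=2$, we have $Z_6=\{1\}$. Since $k_8=k_9=3$ and $1\in G_3$, we have $Z_8=Z_9=\{2\}$.

Let $n\in\mathcal T$. Then $k_n\ge6$ and $n\ge\theta k_n-\frac34$, so $\sigma_i\ge2(n-2-2i)>2$ for $i\le k_n$. By \eqref{far}, $e_{n,i}\le2$ forces $|i-k_n|\le1$. For such values of $k$, the quantity \eqref{loss} is $\min\{k,(m-1)/2\}>2$. Hence \eqref{rec} holds with $h=2$. So $Z_n$ is obtained from $Z_{k_n}$ by removing $e_{n,j}+G_j$ for those $j=k_n\pm1$ with $e_{n,j}\le2$. Lemma~\ref{ties} describes these $j$.

If $e_{n,j}=2$, the effect is to remove $2$. If $e_{n,j}=1$, we remove $1$. When $n$ descends from $8$ or $9$ we then also remove $2$, because $j$ descends from $3$ and so $1\in G_j$. If $e_{n,j}=0$, then $j=k_n-1$ and nothing is removed. For $n=24$ this is because $Z_8=Z_9$. Otherwise the last part of Lemma~\ref{ties} and \eqref{rec} give $G_j\cap[0,2]\subseteq G_a\subseteq G_{k_n}$. The theorem follows by induction.
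\end{proof}

\begin{corollary}
For $q=132$, the IZ integers and the NIZ integers both have positive lower density, and neither set has a density.
\end{corollary}

\begin{proof}
By Lemma~\ref{eta}, generation $j$ of $a\ge3$ begins within $0.44\,\theta^j$ of $a\theta^j$. So generation $j$ of $H$ consecutive such integers has between $(H-0.88)\theta^j$ and $(H+0.88)\theta^j$ members.

The $14$ integers $60,\ldots,73$ are IZ. Their generation $j$ lies in $[59\theta^j,75\theta^j]$, so it contains at most one integer from each of the seven families in \eqref{pell}. Hence their generation $N$ contains at least
$$\Bigl(13.12-7\cdot1.88\sum_{j\ge1}\theta^{-j}\Bigr)\theta^N>5\theta^N$$
IZ integers. On the other hand, every integer in $[11\theta^N,15\theta^N]$ is in generation $N$ of one of $10,\ldots,15$, and so is NIZ. Both assertions follow.
\end{proof}

\section{The sequence $(k_n)$ for $l\ge3$}

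From now on $l\ge3$. All implied constants are absolute, and $l^{O(1)}$ denotes a quantity whose absolute value is at most a fixed power of $l$. Our aim is to show that it is rare for some $i\ne k_n$ to have $e_{n,i}$ small.

For $1\le i<n/l$ we have $m=n-1-i\ge(l-1)i$, and so
\begin{equation}\label{ratio}
\binom i{l-1}\le(l-1)^{1-l}\binom m{l-1}.
\end{equation}
It is convenient to rescale $f$ as
\begin{equation}\label{g}
g(n,i)=\frac{lf(n,i)}{\binom m{l-1}}=\frac{l\Delta_i}{\binom m{l-1}}-t,\qquad t=(l+1)i+l-n.
\end{equation}

\begin{lemma}\label{children}
If $i\ge1$, $k_n\in\{i,i+1\}$ and $g(n,i)<1/4$, then $T(i+1)\ge n+l$. Moreover $T(i+1)\ge T(i)+l$ for all $i\ge0$.
\end{lemma}

\begin{proof}
For $1\le s\le l$, Theorem~\ref{known}(c) and \eqref{ratio} give
$$g(n+s,i+1)\le g(n,i)+l(l-1)^{1-l}-1\le g(n,i)-\tfrac14<0.$$
So none of $k_{n+1},\ldots,k_{n+l}$ equals $i+2$, which proves the first claim. For the second take $n=T(i)$, or use $T(0)=l$ and $k_{2l}<2$ if $i=0$.
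\end{proof}

\begin{lemma}\label{tube}
There is $E=l^{O(1)}$, with $E\ge1$, such that $|k^j(n)-\kappa^jn|\le E$ for all $n$ and $j$.
\end{lemma}

\begin{proof}
By summing a geometric series, it suffices to treat $j=1$. We may assume $n\ge l^{10}$. Put $k=k_n$, $x=k/n$ and $y=k_k/k$. By optimality,
$$k_k\binom{k-k_k}{l-1}\le\Delta_k\le k_{k+1}\binom{k-k_{k+1}}{l-1}.$$
Also $|f(n,k)|\le\sigma_{k-1}=l^{O(1)}n^{l-1}/l!$. Multiplying \eqref{f} by $l!/(n(n-k)^{l-1})$, we obtain
$$(l+1)x-1=\Phi(x,y)+l^{O(1)}/n,\qquad\Phi(x,y)=ly(1-y)^{l-1}x^l(1-x)^{1-l}.$$
The point $(\kappa,\kappa)$ satisfies this equation with no error term. On $[0,1/l]^2$ we have $|\partial_x\Phi|\le(l+1)(l-1)^{1-l}\le1$ and $|\partial_y\Phi|\le(l-1)^{1-l}\le\frac14$. Hence $l|x-\kappa|\le\frac14|y-\kappa|+l^{O(1)}/n$. As $n\le2lk$, this gives $|k_n-\kappa n|\le\frac12|k_k-\kappa k|+l^{O(1)}$, and induction finishes the proof.
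\end{proof}

So for $a\ge2E$, generation $j$ of $a$ has at most $3E\theta^j$ members, all in $[a\theta^j/2,2a\theta^j]$. Generation $j$ of $H$ consecutive integers has at least $(H-4E)\theta^j$ members.

Fix a sufficiently large absolute constant $\Gamma$, call $n$ \emph{large} if $n\ge l^\Gamma$, and put
$$\tau_n=\frac{n^{l-1}}{20\,l!}.$$
A large $n$ is a \emph{branch point} if $e_{n,j}\le\tau_n$ for some $j\ne k_n$. Its \emph{cost} is then $e_{n,j}$, and its \emph{index} is $\min\{j,k_n\}$.

\begin{lemma}\label{branch}
Let $n$ be large.
\begin{enumerate}
\item[(i)] At most one $j\ne k_n$ has $e_{n,j}\le\tau_n$, and then $j=k_n\pm1$. Equation \eqref{rec} holds for all $h\le\tau_n$.
\item[(ii)] A branch point of index $i$ is $T(i)$ or $T(i)+1$. Distinct branch points have distinct indices.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=k_n+O(1)$ and $m=n-i+O(1)$, Theorem~\ref{known}(b) and Lemma~\ref{tube} give
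\begin{equation}\label{est}
\binom m{l-1}\ge\frac{n^{l-1}}{3(l-1)!},\qquad
\frac{i\binom m{l-2}}{\binom m{l-1}}=\rho+\frac{l^{O(1)}}n,\qquad
\frac{\binom i{l-1}}{\binom m{l-1}}\le\frac13,
\end{equation}
where $\rho=(l-1)/(\theta-1)$. Since $\theta=l+1-l\kappa^l$, we have $\frac23<\rho\le1-\frac8{9l}$.

It follows that $\sigma_i\ge n^{l-1}/(6(l-1)!)>2\tau_n$ for such $i$. The same lower bound holds for \eqref{loss} with $k=i$, and for $\Delta_{n-1}\ge k_{n-1}\binom{n-1-k_{n-1}}{l-1}$. Now (i) follows from \eqref{far} and Corollary~\ref{reduce}.

Let $n$ be a branch point of index $i$, so that $|f(n,i)|\le\tau_n$. Each of $f(n+1,i)-f(n,i)$ and $f(n,i)-f(n-1,i)$ has the form $\binom m{l-1}-i\binom m{l-2}$, which exceeds $3\tau_n$ by \eqref{est}. So $f(n-1,i)<-2\tau_n$ and $f(n+1,i)>2\tau_n$. This gives (ii).
\end{proof}

In particular $M_n=e_{n,0}>\tau_n$ for large $n$. We can now show that Theorem~\ref{window} is essentially best possible.

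\begin{theorem}\label{sharp}
As $l\to\infty$, both $C_l$ and $\max_n|Z_n|$ are $l^{l^2/2}e^{O(l^2)}$.
\end{theorem}

\begin{proof}
Theorem~\ref{window} gives the upper bound. Let $k=\lfloor l^{l/2-2}\rfloor$, and let $n$ be a child of $k$ other than the first and last. Then $n$ is not a branch point, so $Z_n$ contains every integer in $(M_k,\tau_n]$. Since $n>lk$, we have $M_k\le k^{l+1}/(l+1)!\le\tau_n/2$. Finally $\log\tau_n=\frac12l^2\log l+O(l\log l)$.
\end{proof}

Put $D=l^{8l^2}$ and $N_0=l^{\Gamma l}$. Then $C_l\le D$, and $D\le\tau_nn^{-1/2}$ for $n\ge N_0$. Call $n$ \emph{critical} if $n\ge N_0$ and $n$ is a branch point of cost at most $D$. By Lemma~\ref{branch},
\begin{equation}\label{inherit}
\text{if $n\ge N_0$ is not critical and $k_n$ is IZ, then $n$ is IZ.}
\end{equation}
The \emph{depth} of a critical integer of index $i$ is the least $J\ge1$ with $k^J(i)=k^J(i+1)$. The key step is the following application of Liouville's norm argument.

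\begin{lemma}\label{spacing}
If $n<n'$ are critical and have the same depth, then $n'-n\ge n^{1/(10l)}$.
\end{lemma}

\begin{proof}
Let $n$ have index $i$ and depth $J$, so that $J=O(\log n)$. Put $n_0=n-1$, $n_j=k^{j-1}(i)$ for $1\le j\le J+1$, and $m_j=n_j-n_{j+1}$. Then $n_j=T(n_{j+1})$ for $1\le j<J$. Equations \eqref{delta} and \eqref{f} give
\begin{equation}\label{poly}
f(n,i)=\sum_{j=0}^{J-1}\binom{m_j}l+n_{J+1}\binom{m_J}{l-1}-n_1\binom{m_0}{l-1}.
\end{equation}
By Lemma~\ref{tube}, $n_j=\kappa^jn+l^{O(1)}$. Expand \eqref{poly} about the point $(\kappa^jn)_j$. The terms of degree $l$ in $n$ cancel, because $1-\kappa=l\kappa(1-\kappa^l)$. With $w=\kappa^{l-1}$, the terms of degree $l-1$ are governed by the linear form
$$L(v)=\sum_{j=0}^{J-1}w^j(v_j-v_{j+1})+w^J\bigl(v_{J+1}+\rho(v_J-v_{J+1})\bigr)-v_1-\rho(v_0-v_1).$$
This form vanishes at $(\kappa^j)_j$ for the same reason. Hence
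$$\frac{(l-1)!\,f(n,i)}{((1-\kappa)n)^{l-1}}=L(n_0,\ldots,n_{J+1})+\gamma+\frac{l^{O(1)}\log n}n,$$
where $\gamma$ depends only on $l$ and $J$. Do the same for $n'$ and put $v_j=n'_j-n_j$. Both costs are at most $\tau_nn^{-1/2}$, so subtracting gives
\begin{equation}\label{small}
|L(v)|\le n^{-1/2}.
\end{equation}

The two indices differ, so $v_1\ge1$. By \eqref{est} we have $g(n,i)<1/4$, and so Lemma~\ref{children} gives $n'\ge T(i+v_1)\ge n+lv_1$. Applying the same lemma to $n_j=T(n_{j+1})$, we obtain
\begin{equation}\label{growth}
v_j\ge lv_{j+1}\ \ (0\le j<J),\qquad v_J\ge1,\qquad0\le v_{J+1}\le v_J.
\end{equation}

The number $\theta$ is a root of $P(x)=x^l-l(x^{l-1}+\cdots+1)$, and the other roots lie in the open unit disc. This is a case of a theorem of Brauer \cite{brauer}, and it is quickly checked. By Rouch\'e's theorem on circles of radius slightly above $1$, the polynomial $(x-1)P(x)=x^{l+1}-(l+1)x^l+l$ has $l$ roots in the closed unit disc. A root on the unit circle has $|l+1-x|=l$, so it equals $1$, while $P(1)\ne0$. It follows that $P$ is irreducible, since a monic integer factor cannot have all its roots in the punctured open disc.

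We claim that $L(v)\ne0$. The roots of $P$ have product $\pm l$, so some conjugate $\theta'\ne\theta$ has $|\theta'|^{l-1}\ge l/\theta>3/4$. Denote the corresponding conjugates by $w'$, $\rho'$, $L'$. Then $|w'|<4/3$ and $\operatorname{Re}\rho'\le-(l-1)/2\le-1$. So $R=|1-\rho'|$ is at least $\max\{2,|\rho'|\}$. Put $\zeta=(4/9)^{J-1}$. Comparing the term $(1-\rho')(v_0-v_1)$ with the others by means of \eqref{growth}, we find
$$\frac{|L'(v)|}{v_1}\ge2R-1-\frac{12}5(1-\zeta)-\frac43R\zeta\ge\frac23R-1>0.$$
This proves the claim.

Thus $\alpha=(\theta-1)\theta^{(l-1)J}L(v)$ is a nonzero element of $\mathbb Z[\theta]$. Its other $l-1$ conjugates have modulus at most $l^2v_0$. Its norm is a nonzero integer, so \eqref{small} gives
$$1\le l\,n^{-1/2}\bigl(\theta^Jl^2v_0\bigr)^{l-1}.$$
Now $\theta<l^2$, and $l^J\le v_0$ by \eqref{growth}. Hence $n^{1/2}\le v_0^{5l}$, and $v_0=n'-n$.
\end{proof}

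Suppose a critical $n$ of index $i$ lies in generation $j$ of $a\ge N_0-1$ and is not an endpoint of that interval. Then $k^{j-1}(i)=k^{j-1}(i+1)=a$ by Lemma~\ref{branch}(ii), so the depth of $n$ is at most $j-1$. Also $n>l^ja$. By Lemma~\ref{spacing}, the number $\nu_j$ of critical integers in this generation therefore satisfies
\begin{equation}\label{nu}
\nu_j\le j+1+\beta_j\theta^j,\qquad\beta_j=3Ej(l^ja)^{-1/(10l)},\qquad\sum_{j\ge1}\beta_j=l^{O(1)}a^{-1/(10l)}.
\end{equation}
As $\Gamma$ is large, the last sum is at most $1/l$. Since $\sum_{j\ge1}(j+1)l^{-j}\le4/l$, we get
\begin{equation}\label{recip}
\sum_b\frac1b\le\sum_{j\ge1}\frac{2\nu_j}{a\theta^j}\le\frac{10}{la},
\end{equation}
where $b$ runs over the critical descendants of $a$.

\section{Counting IZ integers for $l\ge3$}

\begin{theorem}\label{main}
Let $q=1(l+1)l\ldots2$.
\begin{enumerate}
\item[(i)] For every $l\ge3$, the IZ integers have positive lower density.
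\item[(ii)] For all sufficiently large $l$ and all $N$, at most $N\exp(-\frac13l^2\log^2l)$ integers in $[l+2,N]$ are NIZ. In particular, every $n$ with $l+2\le n<\exp(\frac13l^2\log^2l)$ is IZ.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Choose $r\ge2$ so that $H=2^{r-1}/r^2$ exceeds $4E+3E(r+3)+1$. By Theorem~\ref{known}(e), we can choose an IZ integer $a\ge N_0$ for which $\sum_j\beta_j<\theta^{-r}$ in \eqref{nu}. Call a descendant of $a$ \emph{good} if neither it nor any of its ancestors larger than $a$ is critical. Good integers are IZ by \eqref{inherit}.

For $j\le r$, generation $j$ of $a$ has fewer than $(l^ja)^{1/(10l)}$ members. So, apart from its endpoints, it contains at most $j-1$ critical integers. Take a child $a'$ of $a$ other than the first and last. It is good, and none of its descendants is an endpoint. Let $g_j$ count the good integers in generation $j-1$ of $a'$. By Lemma~\ref{children}, $g_1=1$ and $g_j\ge3g_{j-1}-(j-1)$ for $j\le r$. Hence $g_r\ge2^{r-1}$. Each critical integer removes one interval from this generation, so these $g_r$ integers form at most $r^2$ intervals. One of them, $I$, has at least $H$ members.

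For $N>r$, at least $(H-4E)\theta^{N-r}$ members of generation $N$ of $a$ descend from $I$. By \eqref{nu}, the number of these that are not good is at most
$$\sum_{j>r}3E\nu_j\theta^{N-j}\le3E(r+3)\theta^{N-r}.$$
So for every $N>r$ there are at least $\theta^{N-r}$ IZ integers up to $2a\theta^N$.
\end{proof}

For (ii) we first dispose of small $n$, and then show that an NIZ integer needs many branch points.

\begin{lemma}\label{smalln}
If $l$ is sufficiently large and $n\le l^{l-1}$, then $2\notin G_n$. Hence $n$ is IZ if also $n\ge l+2$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n\le l+1$ we have $M_n\le1$. Let $n\ge l+2$ and $i\le k_n$, and use the notation of \eqref{g}. By \eqref{ratio},
$$0\le l\Delta_i\le l\binom il\le i\binom i{l-1}\le\frac12\binom m{l-1}.$$
So $t\ne0$ implies $|f(n,i)|\ge\frac1{2l}\binom m{l-1}$, and this exceeds $2$ if $m>l$. The only case with $m\le l$ is $f(l+2,1)=1-l$.

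The signs of $f$ show that $t\ge1$ at $i=k_n$ and $t\le0$ at $i=k_n-1$. So $t=0$ can occur only at $i=k_n-1$, and then $f(n,i)=\Delta_i$. Since $\Delta_{l+1}=l$, the inequality $\Delta_i\le2$ forces $i\le l$. In that case $\Delta_i\le1$ and $G_i=\{0\}$.

By Theorem~\ref{known}(d) and $\Delta_{n-1}\ge l$, no other $i\ne k_n$ has $e_{n,i}\le2$. The quantity \eqref{loss} is at least $l-1$ for the relevant $k$. So \eqref{rec} holds with $h=2$, and $2\in G_n$ would imply $2\in G_{k_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $n\ge l+2$ be NIZ, so that $n>l^{l-1}$, and put $a_j=k^j(n)$. For as long as $a_j\ge l^{\Gamma+1}$, define
$$R_0=\{n\},\qquad R_{j+1}=\{i:\ e_{b,i}\le\tau_b\text{ for some }b\in R_j\}.$$
Then $a_j\in R_j$. By Lemma~\ref{branch}, an element $b$ contributes only values among $k_{b-1},k_b,k_{b+1}$. By Lemma~\ref{children}, four consecutive integers have at most two parents. So, by induction, $R_j$ consists of at most two consecutive integers. The same lemmas show that no two consecutive integers are both branch points.

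Let $x_j$ be the cost of the branch point in $R_j$, or $0$ if there is none. Let $r$ count the $j$ with $0<x_j\le D$. We claim that, as $l\to\infty$,
\begin{equation}\label{many}
r\ge\bigl(\tfrac14-o(1)\bigr)l^2\log_2l.
\end{equation}

We may assume $r\le l^3$. For each $s$ with $l^{\Gamma+1}\le a_s\le l^{l/2}$, put $U_s=M_{a_s+1}$ and $W_s=\tau_{la_s}\le D$. Let $r_s$ count the $j$ with $U_s<x_j\le W_s$. Since $W_s<M_{a_{s-1}}\le U_{s-1}$, these ranges are disjoint, and so $r\ge\sum_sr_s$.

As $n$ is NIZ, $G_n$ contains every integer in $[0,W_s]$. All elements of $R_0,\ldots,R_{s-1}$ are at least $la_s$. So repeated use of \eqref{rec} writes each such integer as a sum of some of $x_0,\ldots,x_{s-1}$ and an integer in $[0,U_s]$. The $x_j\le U_s$ contribute at most $rU_s$ in total. Therefore
$$2^{r_s}(r+2)\ge\frac{W_s}{U_s}\ge\frac{(la_s)^{l-1}}{20\,l!}\cdot\frac{(l+1)!}{(a_s+1)^{l+1}}\ge\frac{l^l}{40a_s^2}.$$
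This gives $r_s\ge(l-2\log_la_s-O(1))\log_2l$. Since $l<a_{s-1}/a_s\le2l$, the numbers $\log_la_s$ run through $[\Gamma+1,l/2]$ in steps of $1+o(1)$. Summing over $s$ proves \eqref{many}.

Only $O(l)$ of the sets $R_j$ meet $[1,2lN_0]$, and $1/(4\log2)>0.36$. So, with $u=\lceil0.35\,l^2\log l\rceil$, there are critical integers $2lN_0<b_1<\cdots<b_u$ lying in distinct sets $R_j$. They form a \emph{chain} in the following sense: $b_1$ descends from an integer in $[N_0,2lN_0]$, and each $b_{j+1}$ descends from one of $b_j-1,b_j,b_j+1$. Moreover $n$ equals, or descends from, one of $b_u-1,b_u,b_u+1$.

By \eqref{recip}, the sum of $1/b_u$ over all chains is at most $2l(31/l)^u$. By Lemma~\ref{tube}, a given chain accounts for $O(EN/b_u)$ integers $n\le N$. So at most $l^{O(1)}(31/l)^uN$ integers in $[l+2,N]$ are NIZ. For large $l$ this is at most $N\exp(-\frac13l^2\log^2l)$.
\end{proof}

We close with what separates Theorem~\ref{main} from the conjecture of B\'ona, Sagan and Vatter. If a single $n\ge K$ is NIZ, then all its descendants are NIZ by Theorem~\ref{window}, and they have positive lower density by Lemmas~\ref{children} and~\ref{tube}. So for large $l$, improving the bound in (ii) to $o(N)$ is equivalent to proving the conjecture for all $n\ge l+2$.

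The obstacle is arithmetic. Suppose that $k_{a+b}=k_{a+b+1}=a$, that $n=a+b+m+1$ is a child of $a+b$ or $a+b+1$, and that
$$\binom ml+a\binom b{l-1}-(a+b)\binom m{l-1}=\pm1.$$
Then $G_n\supseteq G_a+\{0,1\}$. So $2C_l$ such integers on one line of descent would fill every internal zero. For $l=2$ there are infinitely many such integers, and they come from the Pell equations above. For $l\ge3$ we expect only finitely many, but we have not proved this.

\end{document}
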